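\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\title{The Inducibility of Carousels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Few infinite families of graphs or tournaments have a known inducibility,
and the extremal constructions are typically blow-ups or nested blow-ups.
Carousel tournaments have been conjectured to behave differently:
the best host for a carousel should be a larger carousel.
This was known up to five vertices.
We prove it for every order $m$, with the exact maximum for every order of the host.
Thus the inducibility of the $m$-vertex carousel is $2^{1-m}$ for odd $m$, and $m2^{1-m}$ for even $m$.
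For even $m \geq 6$ the extremal host is unique.
The main step is a sharp inequality for arbitrary skew-symmetric matrices,
which also contains McMullen's upper bound on the number of facets
of a simplicial $d$-polytope with $n$ vertices, when $n-d$ is odd.
\end{abstract}

\section{Introduction}\label{introsect}

Suppose that $H$ and $G$ are two graphs, or two tournaments.
We write $N(H,G)$ for the number of vertex sets of $G$ that induce a copy of $H$.
The \emph{inducibility} of $H$, introduced by Pippenger and Golumbic~\cite{PG}, is
$$ I(H) \;=\; \lim_{n \rightarrow \infty} \; \max_{|G|=n} \; N(H,G) \Big/ \binom{n}{|H|} \;. $$
To find it is to maximize one coordinate of the local profile of a large graph or tournament.

Most of the known answers come from two constructions.
Blow-ups are optimal for complete partite graphs~\cite{BS}.
Nested blow-ups give $I(H) \geq m!/(m^m-m)$ for every $H$ on $m$ vertices,
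and are optimal for the $5$-cycle~\cite{BHLP} and for almost all graphs~\cite{Yuster}.
Even-Zohar and Linial~\cite{EL} combined nesting with tensor products to improve the bound for the $4$-path,
and pointed to the need for constructions of other kinds.
Here we solve the problem for an infinite family whose extremal construction is geometric.
The family consists of tournaments, whose local profiles were studied by Linial and Morgenstern~\cite{LM}.

For odd $n$, the \emph{carousel} $R_n$ has its vertices around a circle,
and each of them beats the next $(n-1)/2$.
For even $n$, it is obtained from $R_{n+1}$ by deleting a vertex.
So $R_3$ is the cyclic triangle, and its inducibility is given by the following classical bound.

\begin{thm*}[Kendall and Babington Smith~\cite{KBS}]
A tournament on $n$ vertices has at most $(n^3-n)/24$ cyclic triangles if $n$ is odd,
and at most $(n^3-4n)/24$ if $n$ is even.
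\end{thm*}

The host $R_n$ attains this bound, and it is also optimal for $R_4$~\cite{BH}.
Coregliano, Parente and Sato~\cite{CPS} used flag algebras to show that $I(R_5)=1/16$,
again attained by large carousels.
They conjectured that large carousels are optimal for every odd carousel;
see also Burke, Lidick\'y, Pfender and Phillips~\cite{BLPP}.
The best general upper bound so far comes from a parity argument~\cite{Parity}.
It exceeds the conjectured value by a factor of order $\sqrt m$,
and even a constant factor is left open there.
Table~\ref{table} summarizes the values.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l c l}
\hline\hline
$H$ & $I(H)$ & Upper bound \\
\hline\hline
$R_3$ & $1/4$ & Kendall and Babington Smith~\cite{KBS} \\
$R_4$ & $1/2$ & Beineke and Harary~\cite{BH} \\
$R_5$ & $1/16$ & Coregliano, Parente and Sato~\cite{CPS} \\
\hline
$R_m$, $m \geq 6$ even & $m2^{1-m}$ & Theorem~\ref{main} \\
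$R_m$, $m \geq 7$ odd & $2^{1-m}$ & Theorem~\ref{main} \\
\hline\hline
\end{tabular}
\caption{Inducibilities of carousels}
\label{table}
\end{table}

We prove the conjecture in an exact form, for both parities. For odd $m$, let
$$ f(n,m) \;=\; \binom{\lfloor (n+m)/2 \rfloor}{m} + \binom{\lfloor (n+m-1)/2 \rfloor}{m} \;. $$

\begin{thm}\label{main}
Let $3 \leq m \leq n$. Every tournament $G$ on $n$ vertices satisfies
$$ N(R_m,G) \;\leq\; N(R_m,R_n) \;=\;
\begin{cases}
f(n,m) & \text{if $m$ is odd,} \\[2pt]
\frac{n-m+1}{2}\, f(n,m-1) & \text{if $m$ is even.}
\end{cases} $$
Hence $I(R_m) = 2^{1-m}$ for odd $m$, and $I(R_m) = m2^{1-m}$ for even $m$.
\end{thm}

\begin{thm}\label{unique}
If $m \geq 6$ is even, then equality holds in Theorem~\ref{main} only for $G \cong R_n$.
\end{thm}

For comparison, the nested blow-up bound $m!/(m^m-m)$ is only about $\sqrt{2\pi m}\,e^{-m}$.

The upper bound holds in much greater generality, and to state it we need one more definition.
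Let $B$ be a real skew-symmetric matrix, and let $B[P]$ be its principal submatrix on a nonempty index set $P$.
Adapting a term of Fisher and Ryan~\cite{FR}, we call $P$ \emph{positive}
if the kernel of $B[P]$ is spanned by one vector, all of whose entries are positive.
Skew-symmetric matrices have even rank, so positive sets have odd size.

\begin{thm}\label{skew}
For odd $m$, a real skew-symmetric matrix of order $n$ has at most $f(n,m)$ positive sets of size $m$.
\end{thm}

A regular subtournament is a positive set of the signed adjacency matrix.
Thus $f(n,m)$ bounds the number of \emph{all} regular subtournaments of order $m$, and not only of carousels.
It is also the number of facets of the cyclic polytope with $n$ vertices in dimension $n-m$,
and Theorem~\ref{skew} implies the corresponding case of McMullen's upper bound theorem~\cite{McM}.

\emph{Overview:}
In Section~\ref{constsect} we count the carousels inside a carousel, and reduce even $m$ to odd $m$.
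In Section~\ref{compsect} we view $B$ as a zero-sum game, and classify the vertex sets by their optimal strategies.
This gives an identity from which all three theorems follow.
Section~\ref{discsect} treats polytopes, random games and other cases of equality, and says what remains open.

\section{Construction}\label{constsect}

It is convenient to lay the carousel on a line.
From now on $R_n$ has vertices $1,\dots,n$, and for $i<j$,
$$ i \to j \;\;\;\;\; \Leftrightarrow \;\;\;\;\; j-i \text{ is odd.} $$
This agrees with the definition above.
Indeed, if $n=2h+1$ then $i \to j$ exactly when $j-i \in \{1,3,\dots,n-2\}$ modulo $n$,
and multiplication by $h$ maps this set to $\{1,\dots,h\}$.
In particular, odd carousels are regular and vertex-transitive.
Clearly $R_n$ is $R_{n+1}$ without its last vertex.

Two vertices of a set $S$ are \emph{twins in $S$} if every other vertex of $S$ beats both or loses to both.
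The out-degrees of twins in $S$ differ by one, so a regular tournament has no twins.
To \emph{double} a vertex is to replace it by a pair of twins.
A set $i_1 < \dots < i_m$ of integers is \emph{alternating} if consecutive members have different parities.

\begin{lem}\label{count}
Let $m \leq n$, with $m$ odd.
The copies of $R_m$ in $R_n$ are exactly the alternating $m$-sets, and there are $f(n,m)$ of them.
If $n$ is odd and $m \geq 3$, then every two vertices lie in a common copy.
\end{lem}

\begin{proof}
An alternating $m$-set induces $R_m$ by definition.
In any other set, two consecutive members have the same parity.
They are twins in that set, so it does not induce a regular tournament.

The substitution $j_r = (i_r+r)/2$ is a bijection from the alternating $m$-sets with $i_1$ odd
to the $m$-subsets of $\{1,\dots,\lfloor (n+m)/2 \rfloor\}$.
For $i_1$ even, $j_r = (i_r+r-1)/2$ gives the second term of $f(n,m)$.

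For the last claim, by vertex-transitivity we may take the two vertices to be $1$ and $i$.
If $i \leq m$, use $\{1,\dots,m\}$.
Otherwise use $\{1,\dots,m-1,i\}$ for odd $i$, and $\{1,\dots,m-2,i,i+1\}$ for even $i$.
\end{proof}

The next lemma passes from odd carousels to even ones.

\begin{lem}\label{even}
Let $4 \leq m \leq n$, with $m$ even. Every tournament $G$ on $n$ vertices satisfies
$$ 2N(R_m,G) \;\leq\; (n-m+1)\,N(R_{m-1},G) \;. $$
Equality holds if and only if, for every copy $Q$ of $R_{m-1}$ and every vertex $v \notin Q$,
the vertex $v$ has a twin in $Q \cup \{v\}$.
This is the case for $G=R_n$.
\end{lem}

\begin{proof}
By Lemma~\ref{count}, $R_m$ contains exactly two copies of $R_{m-1}$, obtained by deleting $1$ or $m$.
These two vertices are twins, since each of them beats precisely the even vertices between them.
So $R_m$ is $R_{m-1}$ with a doubled vertex, and by vertex-transitivity it does not matter which vertex is doubled.
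It follows that a pair $(Q,v)$ spans $R_m$ if and only if $v$ has a twin in $Q \cup \{v\}$.
Each copy of $R_m$ comes from exactly two such pairs.
This gives the inequality and the condition for equality.

In $R_n$, either $Q \cup \{v\}$ is alternating and induces $R_m$,
or $v$ is next to a member of $Q$ of the same parity, which is its twin.
\end{proof}

The two lemmas give the value of $N(R_m,R_n)$ stated in Theorem~\ref{main}.
They also reduce its upper bound to the case of odd $m$.

\section{Computation}\label{compsect}

Let $B$ be a real skew-symmetric matrix indexed by a set $V$ of size $n$.
We call $B$ \emph{generic} if $B[S]$ is nonsingular for every nonempty $S$ of even size.
For generic $B$ and odd $|P|$, the kernel of $B[P]$ is one-dimensional,
because deleting one index leaves a nonsingular matrix.
Hence, for generic $B$, a set $P$ is positive as soon as the kernel of $B[P]$ contains a vector with positive entries.

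The \emph{signed adjacency matrix} of a tournament has $B_{uv}=1$ and $B_{vu}=-1$ whenever $u \to v$.
It is generic.
Indeed, $B[S] \equiv J+I \pmod 2$, where $J$ is the all-ones matrix,
and $(J+I)^2 \equiv I \pmod 2$ when $|S|$ is even.
In particular, the vertex set of a regular subtournament is positive, as witnessed by the all-ones vector.

Think of $B$ as the payoff matrix of a symmetric zero-sum game.
A probability vector $p$ on $V$ earns $(pB)_v = \sum_u p_u B_{uv}$ against the vertex $v$.
We say that $p$ is \emph{optimal on $S$} if it is supported in $S$ and $(pB)_v \geq 0$ for all $v \in S$.
Let $P$ be a positive set, and let $p_P$ be the probability vector with support $P$ in the kernel of $B[P]$.
Define the sets of vertices against which $P$ wins and loses, and its \emph{imbalance}:
$$ W(P) = \{v : (p_PB)_v > 0\}, \qquad L(P) = \{v : (p_PB)_v < 0\}, \qquad \delta(P) = |W(P)|-|L(P)| \;. $$
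For a single vertex of a tournament, $\delta$ is the out-degree minus the in-degree.

For tournaments, the next lemma is the uniqueness theorem of Fisher and Ryan~\cite{FR}
and of Laffond, Laslier and Le Breton~\cite{LLL}. We include its short proof.

\begin{lem}\label{game}
Let $B$ be generic.
For every positive set $P$, the sets $P$, $W(P)$ and $L(P)$ partition $V$.
For every nonempty $S \subseteq V$, there is exactly one positive set $P$ such that
$$ P \;\subseteq\; S \;\subseteq\; P \cup W(P) \;. $$
\end{lem}

\begin{proof}
If $(p_PB)_v=0$ for some $v \notin P$, then $B[P \cup \{v\}]$ is singular and of even order,
which is impossible. This proves the first claim.
It also shows that the displayed inclusions hold if and only if $p_P$ is optimal on $S$.

The game $B[S]$ is symmetric, so its value is zero, and by the minimax theorem some $p$ is optimal on $S$.
Let $q$ be optimal on $S$ as well.
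The numbers $pBq^T$ and $qBp^T=-pBq^T$ are both nonnegative, so they vanish.
Therefore $(pB)_v=0$ for every $v$ in the support of $q$.
Taking $q=p$, we see that the support $P$ of $p$ is positive, and $p=p_P$.
For general $q$, the first claim now shows that the support of $q$ is contained in $P$.
By symmetry the two supports are equal.
\end{proof}

Thus the nonempty subsets of $V$ are partitioned into intervals, one for each positive set.
Counting subsets by their optimal solutions is a familiar device in geometric optimization~\cite{Clarkson,GW}.
The additional feature here is that the bottom of every interval has odd size,
and the following change of variable makes use of it.

\begin{cor}\label{identity}
If $B$ is generic, then for every real $\theta$,
\begin{equation}
\sum_{P \text{ positive}} (2\sinh\theta)^{|P|} \cosh\bigl(\delta(P)\theta\bigr) \;=\; 2\sinh(n\theta) \;.
\label{hyper}
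\end{equation}
\end{cor}

\begin{proof}
Sum $x^{|S|}$ over the nonempty sets $S$. By Lemma~\ref{game},
$$ \sum_P x^{|P|}(1+x)^{|W(P)|} \;=\; (1+x)^n-1 \;. $$
Put $1+x=e^{2\theta}$, so that $x=e^{\theta} \cdot 2\sinh\theta$, and divide by $e^{n\theta}$.
Since $|P|+2|W(P)|-n=\delta(P)$, we get
$$ \sum_P (2\sinh\theta)^{|P|}\, e^{\delta(P)\theta} \;=\; 2\sinh(n\theta) \;. $$
Now replace $\theta$ by $-\theta$.
Every $|P|$ is odd, so the same equation holds with $e^{-\delta(P)\theta}$ in place of $e^{\delta(P)\theta}$.
The average of the two is~(\ref{hyper}).
\end{proof}

We next expand~(\ref{hyper}) in powers of $s=2\sinh\theta$. For integers $d,n \geq 0$ let
$$ c_d = \begin{cases} \cosh d\theta & d \text{ even,} \\ \cosh d\theta / \cosh\theta & d \text{ odd,} \end{cases}
\qquad\qquad
F_n = \begin{cases} 2\sinh n\theta & n \text{ odd,} \\ 2\sinh n\theta / \cosh\theta & n \text{ even.} \end{cases} $$

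\begin{lem}\label{poly}
Each $c_d$ is a polynomial in $s$ with nonnegative coefficients and constant term $1$.
Its coefficient of $s^2$ is positive if $d \geq 2$. Moreover,
$$ F_n \;=\; \sum_{m \text{ odd}} f(n,m)\,s^m \;. $$
\end{lem}

\begin{proof}
Since $2\cosh 2\theta = 2+s^2$, both sequences satisfy the recurrence
$$ u_{j+2}-u_j \;=\; (u_j-u_{j-2}) + s^2u_j \qquad\qquad (j \geq 2). $$
We have $c_0=c_1=1$, $c_2=1+s^2/2$ and $c_3=1+s^2$.
By induction, for $d \geq 2$ the difference $c_d-c_{d-2}$ is a polynomial
with nonnegative coefficients and no constant term.
The claims on $c_d$ follow.

The values $F_0=0$, $F_1=s$, $F_2=2s$ and $F_3=3s+s^3$ agree with the formula.
For the induction step, note that $f(n,1)=n$, and that for odd $m \geq 3$ and $n \geq 2$,
$$ f(n+2,m)-2f(n,m)+f(n-2,m) \;=\; f(n,m-2) \;. $$
This is the identity $\binom{a+1}{m}-2\binom{a}{m}+\binom{a-1}{m}=\binom{a-1}{m-2}$,
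applied to each of the two terms of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{skew}]
Suppose first that $B$ is generic.
Every positive set has $\delta(P) \equiv n-|P| \equiv n-1 \pmod 2$.
So, after dividing by $\cosh\theta$ if $n$ is even, (\ref{hyper}) becomes the polynomial identity
$$ \sum_P s^{|P|}\, c_{|\delta(P)|} \;=\; F_n \;. $$
Write $[s^j]c$ for the coefficient of $s^j$ in $c$. Comparing coefficients of $s^m$ gives
\begin{equation}
\#\{P \text{ positive} : |P|=m\} \;=\; f(n,m) \;-
\sum_{\substack{P \text{ positive} \\ |P|<m}} [s^{m-|P|}]\,c_{|\delta(P)|} \;.
\label{exact}
\end{equation}
By Lemma~\ref{poly} every term of the last sum is nonnegative, which proves the bound.

Now let $B$ be arbitrary.
Each principal minor of even order is a nonzero polynomial in the entries above the diagonal,
so the generic matrices are dense among the skew-symmetric ones.
A positive set $P$ stays positive under a small skew-symmetric perturbation.
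Indeed, the rank of $B[P]$ cannot drop, and by parity it cannot rise, so its kernel moves continuously.
Thus the bound for a nearby generic matrix implies the bound for $B$.
\end{proof}

\begin{rmk*}
For a tournament and $m=3$, equation~(\ref{exact}) is the formula of~\cite{KBS}
for the number of cyclic triangles in terms of the out-degrees.
\end{rmk*}

\begin{proof}[Proof of Theorem~\ref{main}]
For odd $m$ every copy of $R_m$ is a positive set, so Theorem~\ref{skew} and Lemma~\ref{count} apply.
The even case follows by Lemma~\ref{even}.
The inducibilities are obtained from $f(n,m) \sim 2^{1-m}\binom{n}{m}$
and $(n-m+1)\binom{n}{m-1}=m\binom{n}{m}$.
\end{proof}

We turn to uniqueness.
A \emph{diamond} consists of a cyclic triangle and a fourth vertex
that beats all of its vertices or loses to all of them.
Carousels have no diamonds:
by Lemma~\ref{even} with $m=4$, the fourth vertex would be a twin of a vertex of the triangle,
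and so it would beat one of the other two and lose to the other.
We use the known description of diamond-free, or locally transitive, tournaments.

\begin{thm*}[Moon~\cite{Moon}, Brouwer~\cite{Brouwer}]
Every tournament without diamonds is obtained from $R_j$, for some odd $j \geq 1$,
by substituting a nonempty transitive tournament for each vertex.
\end{thm*}

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $G$ attain the bound, and let $r=m-1 \geq 5$.
Then equality holds in Lemma~\ref{even}, and $N(R_r,G)=f(n,r)>0$.
By~(\ref{exact}) and Lemmas~\ref{even} and~\ref{poly}:
\begin{enumerate}
\item[(a)] Every positive set of size $r$ induces $R_r$.
\item[(b)] Every positive set $P$ of size $r-2$ has $|\delta(P)| \leq 1$.
\item[(c)] If $Q$ is a copy of $R_r$ and $v \notin Q$, then $v$ has a twin $u$ in $Q \cup \{v\}$.
Exchanging $u$ for $v$ therefore gives another copy of $R_r$.
\end{enumerate}

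We first show that every cyclic triangle $x \to y \to z \to x$ lies in a copy of $R_r$.
Choose a copy $Q$ containing as many of $x,y,z$ as possible. By (c) it contains at least one.
Suppose it contains exactly two, say $x$ and $y$.
The twin of $z$ is not $x$, since $x \to y \to z$, and it is not $y$, since $z \to x \to y$.
So an exchange brings in $z$ and keeps $x$ and $y$, contrary to the choice of $Q$.

Suppose that $Q$ contains exactly one of them, say $x$.
By the choice of $Q$, the twin given by (c) is $x$, both for $y$ and for $z$.
By Lemma~\ref{count}, there is a copy $P \subset Q$ of $R_{r-2}$ that contains $x$.
The set $P \cup \{y,z\}$ is obtained from $P$ by substituting a cyclic triangle for $x$.
It is positive, with weight $1$ on $x,y,z$ and weight $3$ on the other vertices.
But it is not regular, because the in-degree and out-degree of each of those other vertices differ by $2$.
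This contradicts (a). Hence $x,y,z \in Q$.

Now suppose that $w$ completes $x,y,z$ to a diamond.
Then $w \notin Q$, since carousels have no diamonds.
The twin of $w$ in $Q \cup \{w\}$ is none of $x,y,z$,
because each of these beats one of the other two and loses to the other.
So an exchange gives a copy of $R_r$ containing the whole diamond, which is impossible.

Therefore $G$ is obtained from an odd carousel $R_j$ by substituting transitive \emph{parts} for its vertices.
A set that meets a part more than once has twins, so a copy of $R_r$ meets each part at most once, and $j \geq r$.
If $n-j \leq 1$ then $G$ is $R_j$, or $R_j$ with a doubled vertex, and in both cases $G \cong R_n$.

Otherwise, some part has at least three vertices, or two parts have at least two each.
By Lemma~\ref{count}, there are parts $V_1,\dots,V_{r-2}$ that form a copy of $R_{r-2}$ in $R_j$
and satisfy $\sum_i (|V_i|-1) \geq 2$.
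Let $P^+$ consist of the sources of these parts, and $P^-$ of their sinks.
Both sets are positive, with uniform weights.
They earn the same amount against any vertex outside $V_1 \cup \dots \cup V_{r-2}$.
Against an unchosen vertex of $V_i$, the contributions of the other parts cancel,
so $P^+$ wins and $P^-$ loses. Thus
$$ \delta(P^+)-\delta(P^-) \;=\; 2\sum_i (|V_i|-1) \;\geq\; 4 \;, $$
which contradicts (b).
\end{proof}

\section{Discussion}\label{discsect}

We first explain the connection with polytopes.
Consider a simplicial $d$-polytope with $n$ vertices, where $m=n-d \geq 3$ is odd.
Its Gale transform consists of vectors $g_1,\dots,g_n \in \mathbb{R}^{m-1}$.
If $P$ is the complement of a facet, then the $m$ vectors indexed by $P$ span $\mathbb{R}^{m-1}$,
and have a linear dependence with positive coefficients~\cite{Ziegler}.
Choose a nondegenerate alternating form $\omega$ on $\mathbb{R}^{m-1}$, and let $B_{ij}=\omega(g_i,g_j)$.
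The kernel of $B[P]$ is exactly the space of these dependences, so $P$ is positive.
By Theorem~\ref{skew} the polytope has at most $f(n,m)$ facets, which is McMullen's bound~\cite{McM}.
So this case of the upper bound theorem concerns matrices of rank $m-1$,
and Theorem~\ref{skew} says that the assumption on the rank can be dropped.
We do need to drop it, since the matrix of a tournament has rank at least $n-1$.

There is also a probabilistic form.
Let $K(x,y)=-K(y,x)$ be any measurable real function, and let $x_1,x_2,\dots$ be independent and identically distributed.
Apply Theorem~\ref{skew} to $(K(x_i,x_j))_{i,j \leq n}$, take expectations, and let $n \to \infty$.
It follows that $\{1,\dots,m\}$ is positive with probability at most $2^{1-m}$.
For $K=\omega$ this is the inequality of Wagner and Welzl~\cite{WW}, in even dimensions,
on the probability that a random simplex contains the origin.
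Brandl~\cite{Brandl} obtained the exact value $2^{1-m}$ for nondegenerate random games
whose distribution is invariant under negating a row together with its column.
Those games are therefore extremal.

In particular, a random tournament asymptotically maximizes the number of positive sets.
So do some nested constructions.
Call a tournament \emph{balanced} if all its positive sets have $\delta=0$.
By~(\ref{exact}), balanced tournaments attain the bound of Theorem~\ref{skew} for every odd $m$.
Let $G \odot H$ be obtained by substituting $H$ for every vertex of $G$.
By Lemma~\ref{game}, optimal strategies in $G \odot H$ are products of outer and inner optimal strategies.
A positive set thus consists of a positive set $P$ of $G$ and a positive set $P_g$ of $H$ for each $g \in P$,
and its imbalance is $|H|\delta(P)+\sum_g \delta(P_g)$.
So composition preserves balance, and the nested blow-ups of $R_3$ are balanced.
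Random tournaments, nested triangles and carousels all have positive $m$-sets in density $2^{1-m}$.
What distinguishes the carousel is that all its positive $m$-sets induce the same tournament.

This abundance of equality cases is the obstacle to uniqueness for odd $m$.
Properties (a) and (b) still hold, with $r=m$,
and the last part of the proof of Theorem~\ref{unique} shows that $R_n$ is the only extremal host without diamonds
when $m \geq 5$. But we have no substitute for (c).
For $m=5$ the extremal limit is known to be unique~\cite{CPS}. For odd $m \geq 7$ we leave uniqueness open.

Finally, our argument makes no progress on the two problems about graphs studied in~\cite{EL},
the inducibility of the $4$-path and the minimal density of monochromatic cliques.
It relies on optimal strategies being unique and having odd support, and both facts come from skew-symmetry.
It would be interesting to find a partition into intervals that plays the same role for the local profiles of graphs.

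\begin{thebibliography}{99}

\bibitem{BHLP} J.~Balogh, P.~Hu, B.~Lidick\'y and F.~Pfender.
Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle.
\emph{European J. Combin.} 52 (2016).

\bibitem{BH} L.~W. Beineke and F.~Harary.
The maximum number of strongly connected subtournaments.
\emph{Canad. Math. Bull.} 8 (1965).

\bibitem{Brandl} F.~Brandl.
The distribution of optimal strategies in symmetric zero-sum games.
\emph{Games Econom. Behav.} 104 (2017).

\bibitem{Brouwer} A.~E. Brouwer.
The enumeration of locally transitive tournaments.
Report ZW 138, Mathematisch Centrum, Amsterdam (1980).

\bibitem{BS} J.~I. Brown and A.~Sidorenko.
The inducibility of complete bipartite graphs.
\emph{J. Graph Theory} 18 (1994).

\bibitem{BLPP} D.~Burke, B.~Lidick\'y, F.~Pfender and M.~Phillips.
Inducibility of 4-vertex tournaments. arXiv:2103.07047.

\bibitem{Clarkson} K.~L. Clarkson.
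A bound on local minima of arrangements that implies the upper bound theorem.
\emph{Discrete Comput. Geom.} 10 (1993).

\bibitem{CPS} L.~N. Coregliano, R.~F. Parente and C.~M. Sato.
On the maximum density of fixed strongly connected subtournaments.
\emph{Electron. J. Combin.} 26 (2019).

\bibitem{EL} C.~Even-Zohar and N.~Linial.
A note on the inducibility of 4-vertex graphs.
\emph{Graphs Combin.} 31 (2015).

\bibitem{FR} D.~C. Fisher and J.~Ryan.
Tournament games and positive tournaments.
\emph{J. Graph Theory} 19 (1995).

\bibitem{GW} B.~G\"artner and E.~Welzl.
A simple sampling lemma: analysis and applications in geometric optimization.
\emph{Discrete Comput. Geom.} 25 (2001).

\bibitem{KBS} M.~G. Kendall and B.~Babington Smith.
On the method of paired comparisons.
\emph{Biometrika} 31 (1940).

\bibitem{LLL} G.~Laffond, J.-F. Laslier and M.~Le Breton.
The bipartisan set of a tournament game.
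\emph{Games Econom. Behav.} 5 (1993).

\bibitem{LM} N.~Linial and A.~Morgenstern.
On the number of 4-cycles in a tournament.
\emph{J. Graph Theory} 83 (2016).

\bibitem{McM} P.~McMullen.
The maximum numbers of faces of a convex polytope.
\emph{Mathematika} 17 (1970).

\bibitem{Moon} J.~W. Moon.
Tournaments whose subtournaments are irreducible or transitive.
\emph{Canad. Math. Bull.} 22 (1979).

\bibitem{Parity} \emph{A parity identity for tournaments and the inducibility of carousels.}
Preprint, arXiv:2612.14000 (2026).

\bibitem{PG} N.~Pippenger and M.~C. Golumbic.
The inducibility of graphs.
\emph{J. Combin. Theory Ser. B} 19 (1975).

\bibitem{WW} U.~Wagner and E.~Welzl.
A continuous analogue of the upper bound theorem.
\emph{Discrete Comput. Geom.} 26 (2001).

\bibitem{Yuster} R.~Yuster.
On the exact maximum induced density of almost all graphs and their inducibility.
\emph{J. Combin. Theory Ser. B} 136 (2019).

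\bibitem{Ziegler} G.~M. Ziegler.
\emph{Lectures on Polytopes}, Chapter 6. Springer (1995).

\end{thebibliography}

\end{document}
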